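\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bR}{{\mathbb R}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cO}{{\mathcal O}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\theequation}{\Alph{equation}}

\begin{document}

\setcounter{tocdepth}{1}
\title[Schwartz functions on definable manifolds: a short proof]
{Schwartz functions on definable manifolds:\\ a short proof of Shaviv's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shaviv proved that Schwartz functions, tempered functions and tempered
distributions behave on a manifold definable in a polynomially bounded
o-minimal structure as they do on a Nash manifold. We give a short,
self-contained proof. Its main step is an explicit formula for a tempered
partition of unity, valid directly on any definable manifold. Polynomial
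boundedness is used once, and o-minimality is not needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

To speak of Schwartz functions on a manifold one needs a class of coordinate
changes that respects rapid decay. Semi-algebraic maps form such a class. The
resulting theory is due to du Cloux \cite{dC} for affine Nash manifolds, to
Aizenbud and Gourevitch \cite{AG} for all Nash manifolds, and to Elazar and
Shaviv \cite{ES} for real algebraic varieties. Kashiwara and Schapira \cite{KS}
developed a parallel theory for subanalytic sets. In \cite{Sh}, Shaviv extended
the Nash theory to manifolds definable in any polynomially bounded o-minimal
structure. Here we give a new proof of the main results of \cite{Sh}.

\medskip

{\bf Motivation.} The theory rests on tempered partitions of unity. In
\cite{Sh} they are reached in several stages. An open subset of $\bR^n$ is
moved to the sphere. There, as in the subanalytic theory, H\"ormander's cut-off
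functions \cite[Corollary 1.4.11]{H} and the regular separation of definable
sets give a tempered Urysohn lemma. Normality and two shrinkings of the cover
turn this into a partition of unity. For a general manifold the Urysohn lemma
is proved a second time, by further shrinking and patching. We replace these
stages by one formula. Besides calculus, we use only basic facts on Fr\'echet
spaces, including the closed graph and Hahn--Banach theorems.

\medskip

{\bf The basic ideas.} On each chart $U_i$ we take a smooth positive function
$\rho_i$ that measures how deep a point lies in $U_i$, and extend it by zero.
We then share each point among the charts in which it lies nearly deepest:
$$
t_i=\prod_j\chi\Big(\frac{\rho_j}{\rho_i}\Big)\ \text{ on }U_i,\qquad
t_i=0\ \text{ off }U_i,\qquad
\varphi_i=\frac{t_i}{\sum_j t_j}.
$$
Here $\chi$ equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. The function
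$\rho_j$ need not be smooth across the boundary of $U_j$, but there the $j$-th
factor is locally constant. Nor need it be definable. It is, however,
comparable to a definable function, and this is enough, because we measure
growth against arbitrary \emph{locally bounded definable} functions. Such
bounds do not depend on coordinates, and they can be cut off along closed
definable sets.

Several ingredients are borrowed. Definable majorants, and cut-offs composed
with quotients, are used in the Nash case in \cite[Section 4]{AG}. Lemma
\ref{weight} is a form of the regularized distance of Calder\'on and Zygmund
(\cite{CZ}, \cite[Chapter VI]{St}). We prove it by an integral formula similar
in spirit to the one used for Ahlfors regular sets in \cite{DFM}. Lemma
\ref{growth} is the usual supremum argument behind the {\L}ojasiewicz
inequality (cf.\ \cite{vdDM} and \cite[Lemma 4.6]{Sh}). Taylor's formula and
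the closed graph theorem are used as in \cite[3.2.2 and 4.8]{Sh}. The passage
from partitions of unity to sheaf properties is the standard one of
\cite{AG,ES,Sh}. Our contribution is the direct construction in Lemma
\ref{rules} and Proposition \ref{partition}, and the shorter route that it
opens.

\medskip

{\bf Main results.} We use the definitions of \cite{Sh}. For an open set
$\Omega\subset\bR^n$, let $\cS(\Omega)$ be the closed subspace of the classical
Schwartz space $\cS(\bR^n)$ formed by the functions that are flat outside
$\Omega$. Given finitely many charts $V_k$ covering a definable manifold $M$,
transport these spaces to the $V_k$, extend their elements by zero, and put
$\cS(M)=\sum_k\cS(V_k)$, topologized as a quotient of $\bigoplus_k\cS(V_k)$.
Its continuous dual $\cS^*(M)$ is the space of \emph{tempered distributions}.
The space $\cT(M)$ of \emph{tempered functions} consists of all $t:M\to\bR$
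with $t\cdot\cS(M)\subset\cS(M)$.

\subsection{Theorem}\label{main}
\emph{Let $M$ be a manifold definable in a polynomially bounded expansion of
the real field, and let $U_1,\dots,U_m$ be definable open sets covering $M$.}
{\itshape
\begin{enumerate}
\item[(0)] The Fr\'echet space $\cS(M)$ does not depend on the charts chosen,
and consists of smooth functions. For definable open $U\subset M$, extension by
zero is an isomorphism of $\cS(U)$ onto the closed subspace of $\cS(M)$ formed
by the functions that are flat on $M\setminus U$.
\item[(1)] There are non-negative $\varphi_1,\dots,\varphi_m\in\cT(M)$ with sum
$1$, such that $\supp\varphi_i\subset U_i$ and
$\varphi_i\cdot\cS(M)\subset\cS(U_i)$ for each $i$.
\item[(2)] $U\mapsto\cT(U)$ is a sheaf.
\item[(3)] $U\mapsto\cS^*(U)$ is a flabby sheaf.
\item[(4)] $U\mapsto\cS(U)$ is a flabby cosheaf.
\item[(5)] $C_c^\infty(M)\subset\cS(M)$. Hence $\cS(M)=C^\infty(M)$ for
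compact $M$.
\item[(6)] $\cS(M)$ contains an everywhere positive function.
\end{enumerate}}

Parts (1)--(6) are the six main results of \cite{Sh}, numbered as there. Part
(0) is the foundation needed to state them.

\medskip

{\bf Structure of this paper.} {\bf Section \ref{sec-prelim}} fixes
terminology. {\bf Section \ref{sec-open}} contains two estimates on open
subsets of $\bR^n$, and {\bf Section \ref{sec-affine}} treats changes of
coordinates. Theorem \ref{main} is proved in {\bf Section \ref{sec-general}}.
The rest is not needed for the proof: {\bf Section \ref{sec-exp}} shows that
polynomial boundedness cannot be dropped, and {\bf Appendix \ref{app}}
describes tempered functions by their growth.

\medskip

{\bf Conventions and Notations.} Functions are real valued, and smooth means
$C^\infty$. We write $f^{(\alpha)}$ for partial derivatives, allowing
$\alpha=0$, and call $f$ \emph{flat} on a set if all of them vanish there.
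Schwartz functions on open subsets are identified with their extensions by
zero. The letters $c,C$ denote positive constants, which may depend on the
functions and indices under discussion but not on the point. We fix a smooth
$\chi:\bR\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.
The dimension $n$ is at least $1$; in dimension $0$ the manifold is finite and
the theorem is trivial.

\section{Preliminaries}\label{sec-prelim}

\subsection{Definable manifolds}
Fix an expansion $\cR$ of the ordered field $\bR$. \emph{Definable} means
first-order definable in $\cR$ with parameters. Thus derivatives of definable
functions, distances to definable sets, and suprema over definable families
(when finite) are definable. Except in Section \ref{sec-exp}, we assume that
$\cR$ is \emph{polynomially bounded}: each definable $H:\bR\to\bR$ satisfies
$|H(r)|\le r^N$ for some $N$ and all large $r$.

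A \emph{definable manifold} is a Hausdorff smooth manifold $M$ with a finite
atlas whose charts have definable open images in $\bR^n$ and definable
transition maps. Definability of subsets and maps is tested in this atlas. By
a \emph{chart} we mean any definable diffeomorphism from a definable open set
$V\subset M$ onto an open subset of $\bR^n$; we call $V$ a \emph{patch}.
Definable open subsets of $M$ are definable manifolds, and those contained in
a patch are patches.

\subsubsection{Remark}
The Hausdorff axiom, implicit in \cite{Sh}, is forced by Theorem
\ref{main}(1). Indeed, for $p\neq q$ take $U_1=M\setminus\{p\}$ and
$U_2=M\setminus\{q\}$. The complements of $\supp\varphi_1$ and
$\supp\varphi_2$ are then disjoint neighborhoods of $p$ and $q$.

\subsubsection{Sheaves and cosheaves}
These terms refer to definable open sets and their \emph{finite} definable open
covers $U=\bigcup_iU_i$. A presheaf is a \emph{sheaf} if sections on the $U_i$
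that agree on overlaps come from a unique section on $U$. It is \emph{flabby}
if its restriction maps are onto. To say that $\cS$ is a \emph{cosheaf} means
that summation $\bigoplus_i\cS(U_i)\to\cS(U)$ is onto, and that its kernel
consists of the tuples $(\sum_i s_{ij})_j$ with
$s_{ij}=-s_{ji}\in\cS(U_i\cap U_j)$. A cosheaf is \emph{flabby} if its
extension maps are injective.

\subsection{Fr\'echet spaces}\label{frechet}
By a \emph{function space} on a set $X$ we mean a Fr\'echet space of functions
on $X$ on which point evaluations are continuous. An example is $\cS(\Omega)$.
Closed subspaces of Fr\'echet spaces, and quotients by them, are Fr\'echet
\cite{T}. Hence a closed subspace of a function space is a function space. So
is a finite sum $\sum_kE_k$ of function spaces on $X$, with the quotient
topology, since the kernel of $\bigoplus_kE_k\to\sum_kE_k$ is cut out by sums
of point evaluations.

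\subsubsection{Lemma}\label{automatic}
\emph{Inclusions, pull-backs and multiplications by a fixed function are
continuous whenever they map one function space into another. In particular, a
vector space of functions has at most one topology making it a function space.}

\begin{proof}
Such a map preserves pointwise limits, so its graph is closed. A linear map
between Fr\'echet spaces with closed graph is continuous
\cite[Chapter 17]{T}.
\end{proof}

\section{Schwartz functions on arbitrary open subsets of $\bR^n$}
\label{sec-open}

Let $\Omega\subset\bR^n$ be open. For open $\Omega'\subset\Omega$ the
definition gives
\begin{equation}\label{sub}
\cS(\Omega')=\{f\in\cS(\Omega): f\text{ is flat on }\Omega\setminus\Omega'\},
\end{equation}
a closed subspace of $\cS(\Omega)$. With the convention
$\dist(x,\emptyset)=\infty$, put
$$
\delta(x)=\min\Big\{\dist(x,\bR^n\setminus\Omega),\ \frac1{1+|x|}\Big\},
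\qquad x\in\bR^n.
$$
This function is $1$-Lipschitz, at most $1$, and positive exactly on $\Omega$.
For $\varepsilon>0$ the set $\{\delta\ge\varepsilon\}$ is a compact subset of
$\Omega$.

\subsection{Lemma}\label{decay}
\emph{A function $f\in C^\infty(\Omega)$ lies in $\cS(\Omega)$ if and only if
$\delta^{-N}f^{(\alpha)}$ is bounded on $\Omega$ for all $\alpha$ and all
integers $N\geq0$.}

\begin{proof}
If $f\in\cS(\Omega)$, then $|f^{(\alpha)}(x)|\le C(1+|x|)^{-N}$. Each
derivative of $f$ is bounded, so Taylor's formula at a nearest point of
$\bR^n\setminus\Omega$, if there is one, gives
$|f^{(\alpha)}(x)|\le C\dist(x,\bR^n\setminus\Omega)^N$. Hence
$|f^{(\alpha)}|\le C\delta^N$.

Conversely, let $f_\alpha$ be the extension of $f^{(\alpha)}$ by zero. For
$z\notin\Omega$ and all $x$ we have
$|f_\alpha(x)|\le C\delta(x)^2\le C|x-z|^2$, so $f_\alpha$ is differentiable at
$z$ with zero differential. Thus every $f_\alpha$ is differentiable on $\bR^n$,
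with $\partial_kf_\alpha=f_{\alpha+e_k}$. So $f_0$ is smooth, and flat outside
$\Omega$. It lies in $\cS(\bR^n)$ because $\delta(x)\le(1+|x|)^{-1}$.
\end{proof}

\subsection{Lemma (a smooth weight)}\label{weight}
\emph{There is $w\in C^\infty(\Omega)$ with $w\ge c\,\delta^{-n}$ and
$|w^{(\alpha)}|\le C_\alpha\delta^{-n-|\alpha|}$ for all $\alpha$.}

\begin{proof}
Put $q(x,y)=|x-y|^2+\delta(y)^2$ and
$$
w(x)=\int_{\bR^n}q(x,y)^{-n}\,dy,\qquad x\in\Omega.
$$
Since $\delta(y)^2\le2\delta(x)^2+2|x-y|^2$, and symmetrically, we have
$\frac13q(y,x)\le q(x,y)\le3q(y,x)$. The function $(|u|^2+a^2)^{-n}$ is smooth
and homogeneous of degree $-2n$ in $(u,a)\in\bR^{n+1}\setminus\{0\}$. Therefore
$$
\big|\partial_x^\alpha\, q(x,y)^{-n}\big|\le C\,q(x,y)^{-n-|\alpha|/2}
\le C'\,q(y,x)^{-n-|\alpha|/2}.
$$
For $x$ in a compact subset of $\Omega$ the right side is uniformly
$O((1+|y|)^{-2n})$, so we may differentiate under the integral sign. Both
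bounds now follow from
$$
\int_{\bR^n}q(y,x)^{-n-k/2}\,dy
=\delta(x)^{-n-k}\int_{\bR^n}(1+|u|^2)^{-n-k/2}\,du\qquad(k\ge0),
$$
which is the substitution $y=x+\delta(x)u$.
\end{proof}

\subsection{Corollary}\label{positive}
\emph{The positive function $e^{-w}$ lies in $\cS(\Omega)$.}

\begin{proof}
Each of its derivatives is $e^{-w}$ times a polynomial in derivatives of $w$,
and so is bounded by $C\delta^{-k}\exp(-c\,\delta^{-n})$ for some $k$. Apply
Lemma \ref{decay}.
\end{proof}

\section{The affine polynomially bounded case}\label{sec-affine}

In this section $\Omega,\Omega'\subset\bR^n$ are open and definable.

\subsection{Definition}
A function $f$ on a definable manifold $X$ is \emph{moderate} if $|f|\le h$ for
some locally bounded definable $h:X\to\bR$. We write $\cO(\Omega)$ for the set
of smooth functions $f$ on $\Omega$ such that every $f^{(\alpha)}$ is moderate.

Moderate functions form an algebra, which contains the bounded functions and
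the continuous definable functions. They stay moderate under restriction to
definable open subsets and under pull-back by definable diffeomorphisms. The
next lemma is our only use of polynomial boundedness.

\subsection{Lemma}\label{growth}
\emph{A function $f$ on $\Omega$ is moderate if and only if
$|f|\le C\delta^{-N}$ for some $C$ and $N$.}

\begin{proof}
For integer $N$ the function $\delta^{-N}$ is continuous and definable on
$\Omega$, hence moderate. Conversely, let $h\ge0$ be locally bounded and
definable. For $r\ge1$ put
$$
H(r)=\sup\{h(x):\delta(x)\ge1/r\},\qquad\sup\emptyset=0.
$$
By compactness $H$ is finite. It is definable and non-decreasing, so
$H(r)\le Cr^N$ for some $C,N$ and all $r\ge1$. Thus
$h(x)\le H(1/\delta(x))\le C\delta(x)^{-N}$.
\end{proof}

Lemmas \ref{decay} and \ref{growth} give a description of $\cS(\Omega)$ in
which distances do not appear:
\begin{equation}\label{intrinsic}
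\cS(\Omega)=\{f\in C^\infty(\Omega): hf^{(\alpha)}\text{ is bounded for all }
\alpha\text{ and all moderate }h\}.
\end{equation}
By the Leibniz rule it follows that
\begin{equation}\label{module}
\cO(\Omega)\cdot\cS(\Omega)\subset\cS(\Omega).
\end{equation}

\subsection{Corollary}\label{invariance}
\emph{Pull-back by a definable diffeomorphism $\nu:\Omega\to\Omega'$ maps
$\cO(\Omega')$ onto $\cO(\Omega)$, and is an isomorphism of Fr\'echet spaces
$\cS(\Omega')\to\cS(\Omega)$.}

\begin{proof}
By the chain rule,
$(f\circ\nu)^{(\alpha)}=\sum_{|\beta|\le|\alpha|}a_{\alpha\beta}\cdot
(f^{(\beta)}\circ\nu)$. The $a_{\alpha\beta}$ are polynomials in derivatives of
$\nu$, so they are continuous and definable, hence moderate. If
$f\in\cO(\Omega')$, the sum is therefore moderate. If $f\in\cS(\Omega')$ and
$h$ is moderate on $\Omega$, then $(ha_{\alpha\beta})\circ\nu^{-1}$ is moderate
on $\Omega'$. So $h\cdot(f\circ\nu)^{(\alpha)}$ is bounded, and
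$f\circ\nu\in\cS(\Omega)$ by \eqref{intrinsic}. The same applies to $\nu^{-1}$,
and Lemma \ref{automatic} gives continuity.
\end{proof}

\section{The general polynomially bounded case}\label{sec-general}

\subsection{Definition}\label{def}
By Corollary \ref{invariance}, every patch $V$ carries spaces $\cO(V)$ and
$\cS(V)$ that do not depend on the chart. For a definable manifold $X$ put
$$
\cO(X)=\{f:X\to\bR\ :\ f|_V\in\cO(V)\text{ for all }V\},\qquad
\cS(X)=\sum_V\cS(V),
$$
where $V$ runs over \emph{all} patches in $X$. If $X$ is a patch we recover the
previous spaces, since restriction preserves $\cO$ and extension by zero
preserves $\cS$. Proposition \ref{spaces} will show that $\cS(X)$ is the space
defined in the introduction.

\subsection{Lemma}\label{rules}
\emph{Let $X$ be a definable manifold.}
{\itshape
\begin{enumerate}
\item[(a)] $\cO(X)$ is an algebra. If $f\in\cO(X)$, then
$\chi\circ f\in\cO(X)$. If moreover $\inf f>0$, then $1/f\in\cO(X)$.
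\item[(b)] Let $K\subset W\subset X$ be definable, with $K$ closed in $X$ and
$W$ open. If $f:X\to\bR$ is constant on $X\setminus K$ and $f|_W\in\cO(W)$,
then $f\in\cO(X)$.
\end{enumerate}}

\begin{proof}
Restricting to a patch, we may assume that $X$ is open in $\bR^n$.

(a) Use the Leibniz and chain rules. Each derivative of $\chi$ is bounded on
$\bR$, and each derivative of $u\mapsto1/u$ is bounded on $[\inf f,\infty)$.

(b) Subtract the constant. The open sets $W$ and $X\setminus K$ cover $X$, so
$f$ is smooth, and each $f^{(\alpha)}$ vanishes off $K$. Let
$|f^{(\alpha)}|\le h$ on $W$, with $h$ definable and locally bounded on $W$.
The function equal to $h$ on $K$ and to $0$ elsewhere is definable and bounds
$|f^{(\alpha)}|$ on $X$. It is locally bounded on $W$ and on $X\setminus K$,
hence on $X$.
\end{proof}

\subsection{Proposition (partition of unity)}\label{partition}
\emph{For every finite definable open cover $M=\bigcup_iU_i$ of a definable
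manifold, there are non-negative $\varphi_i\in\cO(M)$ with $\sum_i\varphi_i=1$
and $\supp\varphi_i\subset U_i$.}

\begin{proof}
We may assume that the $U_i$ are patches: otherwise write each $U_i$ as a
finite union of patches, and add up the corresponding functions at the end.

Choose a chart on $U_i$, and use it to transport the functions $\delta^n$ and
$1/w$ of Section \ref{sec-open} to $U_i$. Let $d_i$ and $\rho_i$ be their
extensions by zero to $M$. By Lemma \ref{weight} there is $A\ge1$ such that
\begin{equation}\label{compare}
A^{-1}d_i\le\rho_i\le A\,d_i\quad\text{on }M,\text{ for all }i.
\end{equation}
By Lemmas \ref{weight} and \ref{rules}(a), both $1/\rho_i$ and $\rho_i$,
restricted to $U_i$, lie in $\cO(U_i)$. The function $d_i$ is definable, and
positive exactly on $U_i$. It is also continuous on $M$. This is clear on
$U_i$, and holds at the other points because each set $\{d_i\ge\varepsilon\}$
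with $\varepsilon>0$ is compact, hence closed in the Hausdorff space $M$.
Define
$$
t_i=\prod_j\chi(\rho_j/\rho_i)\ \text{ on }U_i,\qquad
t_i=0\ \text{ on }M\setminus U_i.
$$
We apply Lemma \ref{rules}(b) twice, first to each factor and then to the
product.

The $j$-th factor lies in $\cO(U_i\cap U_j)$ by Lemma \ref{rules}(a). It equals
$1$ where $\rho_j\le\rho_i$, and so, by \eqref{compare}, outside
$$
K_{ij}=\{x\in U_i: d_i(x)\le A^2d_j(x)\}.
$$
This set is definable and closed in $U_i$. It lies in $U_i\cap U_j$, since
$d_i>0$ on $U_i$. Hence each factor lies in $\cO(U_i)$, and so does
$t_i|_{U_i}$.

Next, $t_i$ vanishes where $\rho_j\ge2\rho_i$ for some $j$, and so, by
\eqref{compare}, outside
$$
K_i=\{x\in M: d_j(x)\le2A^2d_i(x)\text{ for all }j\}.
$$
This set is definable and closed in $M$. It lies in $U_i$, since at every point
some $d_j$ is positive. Hence $t_i\in\cO(M)$ and $\supp t_i\subset U_i$.

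Finally, $t_i(x)=1$ for any $i$ that maximizes $\rho_i(x)$. So
$\sum_jt_j\ge1$, and by Lemma \ref{rules}(a) we can take
$\varphi_i=t_i/\sum_jt_j$.
\end{proof}

\subsection{Lemma}\label{move}
\emph{Let $U,W\subset M$ be definable and open. If $\varphi\in\cO(M)$ and
$\supp\varphi\subset U$, then $\varphi\cdot\cS(W)\subset\cS(W\cap U)$.}

\begin{proof}
By Definition \ref{def} it suffices to treat $s\in\cS(V)$ with $V\subset W$ a
patch. Then $\varphi s\in\cS(V)$ by \eqref{module}. This function vanishes near
each point of $V\setminus U$, so by \eqref{sub} it lies in
$\cS(V\cap U)\subset\cS(W\cap U)$.
\end{proof}

\subsection{Proposition (the Schwartz space)}\label{spaces}
\emph{For any finite cover of $M$ by patches $V_k$ we have
$\cS(M)=\sum_k\cS(V_k)$. Moreover, part (0) of Theorem \ref{main} holds.}

\begin{proof}
Let $(\psi_k)$ be given by Proposition \ref{partition} for the cover $(V_k)$.
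Every $s\in\cS(M)$ equals $\sum_k\psi_ks$, and $\psi_ks\in\cS(V_k)$ by Lemma
\ref{move}. This proves the first claim. By \ref{frechet} the quotient topology
makes $\cS(M)$ a function space, so by Lemma \ref{automatic} this topology does
not depend on the cover.

Each $\psi_ks$ is smooth on $V_k$ and vanishes near $M\setminus V_k$. So it is
smooth on $M$, and so is $s$. For definable open $U\subset M$ and $s\in\cS(M)$
we have
$$
s\in\cS(U)\iff\psi_ks\in\cS(V_k\cap U)\text{ for all }k
\iff s\text{ is flat on }M\setminus U.
$$
Indeed, the first equivalence follows from Lemma \ref{move} and
$s=\sum_k\psi_ks$. By \eqref{sub}, the middle condition says that every
$\psi_ks$ is flat on $M\setminus U$, which gives the second.

The middle condition is closed in $s$, because multiplication by $\psi_k$ is
continuous from $\cS(M)$ to $\cS(V_k)$ (Lemma \ref{automatic}) and
$\cS(V_k\cap U)$ is closed in $\cS(V_k)$. Thus $\cS(U)$ is a closed subspace of
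$\cS(M)$. By Lemma \ref{automatic} the induced topology is its own.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
It remains to prove (1)--(6). Keep $V_k$ and $\psi_k$ as above, and let
$(\varphi_i)$ be given by Proposition \ref{partition} for the cover $(U_i)$.
Every definable open subset of $M$ is a definable manifold, so it suffices to
check the sheaf and cosheaf axioms on $M$ itself.

\smallskip
(1) By Lemma \ref{move}, $\varphi_i\cdot\cS(M)\subset\cS(U_i)\subset\cS(M)$. In
particular $\varphi_i\in\cT(M)$.

\smallskip
(5) If $f\in C_c^\infty(M)$, then $\psi_kf\in C_c^\infty(V_k)\subset\cS(V_k)$,
and $f=\sum_k\psi_kf$.

\smallskip
(6) Add up the functions that Corollary \ref{positive} provides on the $V_k$.

\smallskip
(2) Let $t\in\cT(M)$. By (5) its product with any bump function is smooth, so
$t$ is smooth. If $s\in\cS(U)$, then $ts$ lies in $\cS(M)$ and is flat on
$M\setminus U$, so $ts\in\cS(U)$ by (0). Thus $t|_U\in\cT(U)$, and $\cT$ is a
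presheaf. Tempered functions on the $U_i$ that agree on overlaps glue to a
unique function $t$ on $M$. It is tempered, since for $s\in\cS(M)$ we have
$ts=\sum_it\cdot(\varphi_is)\in\sum_i\cS(U_i)\subset\cS(M)$.

\smallskip
(3) Restriction $\cS^*(M)\to\cS^*(U)$ is onto by (0) and the Hahn--Banach
theorem. Let $\xi_i\in\cS^*(U_i)$ agree on overlaps. A functional on $\cS(M)$
extending them all must be
$$
\xi(s)=\sum_i\xi_i(\varphi_is).
$$
This formula defines a continuous functional by Lemma \ref{automatic}. If
$s\in\cS(U_j)$, then $\varphi_is\in\cS(U_i\cap U_j)$ by Lemma \ref{move}, so
$\xi(s)=\sum_i\xi_j(\varphi_is)=\xi_j(s)$.

\smallskip
(4) Extension by zero is injective. Summation is onto because
$s=\sum_i\varphi_is$, and it kills every tuple $(\sum_is_{ij})_j$ with
$s_{ij}=-s_{ji}$. Conversely, let $s_j\in\cS(U_j)$ have sum $0$, and put
$s_{ij}=\varphi_is_j-\varphi_js_i$. Then $s_{ij}=-s_{ji}$ lies in
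$\cS(U_i\cap U_j)$ by Lemma \ref{move}, and $\sum_is_{ij}=s_j$. \qed

\section{The exponential case}\label{sec-exp}

Suppose that $\cR$ is o-minimal but not polynomially bounded. It is shown in
\cite[Section 8]{Sh} that parts (0) and (1) of Theorem \ref{main} then fail. We
include the reasons for completeness.

\subsection{Example (cf.\ {\cite[8.1]{Sh}})}
By Miller's theorem \cite{Mi}, such a structure defines the exponential
function. So $\log$ is a chart on $(0,\infty)$. It pulls back a Schwartz
function equal to $e^{-x}$ for large $x$ to a function equal to $1/y$ for large
$y$. Hence the Schwartz space depends on the chart.

\subsection{Example}
This is a variant of Schapira's example \cite[8.2]{Sh} that avoids Miller's
theorem. Choose a definable $h\ge1$ that is not polynomially bounded at
$+\infty$. In an o-minimal structure a definable function of one variable has
only finitely many discontinuities \cite{vdDM}, so $h$ is continuous on some
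$[a,\infty)$. The sets $Z_1=\bR\times\{0\}$ and $Z_2=\{(x,1/h(x)):x\ge a\}$ are
closed, definable and disjoint. A smooth partition of unity for the cover
$U_i=\bR^2\setminus Z_i$ has $\varphi_1=0$ on $Z_1$ and $\varphi_1=1$ on $Z_2$.
So for each $x\ge a$ there is $y\in(0,1)$ with $\partial_y\varphi_1(x,y)=h(x)$.
By Proposition \ref{multipliers}, $\varphi_1$ is not tempered.

\appendix

\section{The growth of tempered functions}\label{app}

\subsection{Proposition}\label{multipliers}
\emph{Let $\Omega\subset\bR^n$ be any open set. A function $t$ on $\Omega$
satisfies $t\cdot\cS(\Omega)\subset\cS(\Omega)$ if and only if it is smooth and
for each $\alpha$ there are $C,N$ with $|t^{(\alpha)}|\le C\delta^{-N}$.}

\begin{proof}
Sufficiency follows from Lemma \ref{decay} and the Leibniz rule. Conversely,
let $t\cdot\cS(\Omega)\subset\cS(\Omega)$. Multiplying by bump functions shows
that $t$ is smooth. By Lemma \ref{automatic}, for each $\alpha$ there are $C,N$
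such that
$$
\sup\big|(ts)^{(\alpha)}\big|\le
C\max_{|\beta|\le N}\sup_y\,(1+|y|)^N\big|s^{(\beta)}(y)\big|
\qquad\text{for all }s\in\cS(\Omega).
$$
Given $x\in\Omega$, take $s(y)=\chi\big(8|y-x|^2/\delta(x)^2\big)$. It equals
$1$ near $x$ and is supported in the ball $|y-x|\le\delta(x)/2$, which lies in
$\Omega$. On this ball $1+|y|\le2/\delta(x)$ and
$|s^{(\beta)}|\le C_\beta\delta(x)^{-|\beta|}$. Hence
$|t^{(\alpha)}(x)|\le C'\delta(x)^{-2N}$.
\end{proof}

\subsection{Corollary}
\emph{If $\cR$ is polynomially bounded, then $\cT(M)=\cO(M)$ for every
definable manifold $M$.}

\begin{proof}
By Theorem \ref{main}(2) it suffices to compare the two spaces on patches.
There use Proposition \ref{multipliers} and Lemma \ref{growth}.
\end{proof}

\subsubsection{Remark}
For bounded $\Omega$ the condition of Proposition \ref{multipliers} is that of
\cite{KS}. For unbounded $\Omega$, growth at the boundary and at infinity must
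be measured together, as $\delta$ does. For instance, $1/x_2$ is a multiplier
on the half-plane $\{x_2>0\}$, although it fails the separate condition at
infinity in \cite[Definition 3.5(2)]{Sh}. This does not affect the main results
of \cite{Sh}, which are stated for multipliers.

\begin{thebibliography}{vdDM96}

\bibitem[AG08]{AG} A.~Aizenbud, D.~Gourevitch, {\em Schwartz functions on Nash
manifolds}, Int. Math. Res. Not. (2008), rnm155.

\bibitem[CZ61]{CZ} A.~P.~Calder\'on, A.~Zygmund, {\em Local properties of
solutions of elliptic partial differential equations}, Studia Math. {\bf 20}
(1961).

\bibitem[dC91]{dC} F.~du Cloux, {\em Sur les repr\'esentations
diff\'erentiables des groupes de Lie alg\'ebriques}, Ann. Sci. \'Ecole Norm.
Sup. (4) {\bf 24} (1991), 257--318.

\bibitem[DFM19]{DFM} G.~David, J.~Feneuil, S.~Mayboroda, {\em Dahlberg's
theorem in higher co-dimension}, J. Funct. Anal. {\bf 276} (2019), 2731--2820.

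\bibitem[vdDM96]{vdDM} L.~van den Dries, C.~Miller, {\em Geometric categories
and o-minimal structures}, Duke Math. J. {\bf 84} (1996), 497--540.

\bibitem[ES18]{ES} B.~Elazar, A.~Shaviv, {\em Schwartz functions on real
algebraic varieties}, Canad. J. Math. {\bf 70} (2018),
DOI:10.4153/CJM-2017-042-6.

\bibitem[H83]{H} L.~H\"ormander, {\em The Analysis of Linear Partial
Differential Operators I}, Springer (1983).

\bibitem[KS96]{KS} M.~Kashiwara, P.~Schapira, {\em Moderate and formal
cohomology associated with constructible sheaves}, M\'em. Soc. Math. France
{\bf 64} (1996).

\bibitem[Mi94]{Mi} C.~Miller, {\em Exponentiation is hard to avoid}, Proc.
Amer. Math. Soc. {\bf 122} (1994), 257--259.

\bibitem[Sh20]{Sh} A.~Shaviv, {\em Tempered distributions and Schwartz
functions on definable manifolds}, J. Funct. Anal. {\bf 278} (2020);
arXiv:1802.01094. Numbering refers to the version dated November 18, 2019.

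\bibitem[St70]{St} E.~M.~Stein, {\em Singular Integrals and Differentiability
Properties of Functions}, Princeton University Press (1970).

\bibitem[T67]{T} F.~Tr\`eves, {\em Topological Vector Spaces, Distributions and
Kernels}, Academic Press (1967).

\end{thebibliography}

\end{document}
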